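\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact Antiferromagnetic Amplitude of a Strongly Repulsive One-dimensional Fermi Gas in a Periodic Potential of Any Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the antiferromagnetic correlations of a strongly repulsive one-dimensional Fermi gas in a half-filled optical lattice (OL) of any depth $V>0$, with no single-band approximation.
In the Tonks-Girardeau limit their long-distance part equals that of the Heisenberg chain times a weight $Z(V)$. We obtain this weight in closed form from the bandwidth, the two band-edge curvatures and the two band-edge Bloch functions. It is positive at every depth and vanishes as $\sqrt{V}$ in shallow OLs.
We prove that the result survives when the thermodynamic limit is taken before the limit of infinite repulsion, with an error that decays as a power of the interaction parameter $\gamma$. This establishes quasi long-range order in that limit, and algebraic decay over a number of wells growing as a power of $\gamma$ at finite repulsion.
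The calculation also gives the parity order parameter of a filled band in closed form.
\end{abstract}

\maketitle

Little can be said with certainty about the magnetism of interacting fermions once integrability is lost. In one dimension the Bethe Ansatz covers the homogeneous gas~\cite{yang} and the Hubbard chain~\cite{liebwu}, but not a gas in an optical lattice (OL) of finite depth. Such a gas is within reach of quantum gas microscopes, which record the position and the spin of every atom~\cite{boll,hilker}.

Pilati, Barbiero, Fazio, and Dell'Anna simulated the half-filled OL by diffusion Monte Carlo with up to $N=54$ atoms~\cite{pilati}. They found strong antiferromagnetic correlations in shallow OLs near the Tonks-Girardeau (TG) limit. The magnetic peak was compatible with $a+b\ln N$, which suggested quasi long-range order, but other size dependences could not be excluded. Later work showed that the local spin-density approximation fails near this limit~\cite{dft}.

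At fixed $N$ and infinite repulsion, the ground state is a Slater determinant times a Heisenberg ground state. This structure was found by Ogata and Shiba~\cite{ogata} and underlies the spin-chain description of trapped gases~\cite{deuretzbacher,volosniev}. Its perturbative derivation does not control the thermodynamic limit, where the perturbation is extensive and the spins are gapless. For dilute homogeneous gases, an upper bound on the energy that holds in this limit is given in Ref.~\cite{ars}. It is also understood that charge fluctuations weaken the spin correlations through a parity string~\cite{kruis}, which is ordered in insulators~\cite{berg,montorsi}. To our knowledge, the resulting amplitude has not been evaluated for a continuous OL.

In this work we evaluate it exactly at every depth, and we bound the corrections at finite repulsion uniformly in the system size. We first bound the energy from both sides. These bounds are then used to decouple spins from positions and to identify the spin state. Finally, the amplitude is reduced to two Cauchy determinants.\\

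We measure lengths in units of the OL period $d$ and energies in units of $E_r/\pi^2$, where $E_r$ is the recoil energy. The Hamiltonian of Ref.~\cite{pilati} is
\begin{equation}
\hat H=\sum_{i=1}^N h_i+2\gamma\sum_{i<j}\delta(x_i-x_j),\qquad h=-\partial_x^2+v(x),
\end{equation}
with $v(x)=V\sin^2\pi x$. The ring has $N$ wells and holds $N/2$ atoms of each spin. We take $N/2$ odd, so that the ground state, of energy $E$, is unique and translation invariant. The constants $C,c>0$ depend only on $V$ and may change from line to line.

Let $\varepsilon(k)$ be the lowest band of $h$, $W=\varepsilon(\pi)-\varepsilon(0)$ its width, and $e_{\rm fp}$ its mean, i.e., the energy per atom of the fully polarized gas. The real band-edge functions $\psi_0$ and $\psi_\pi$ are normalized on one period. For $V>0$ the first gap is open. Hence $\varepsilon$ is an analytic function of $\cos k$ with nonzero derivative on $[-1,1]$, and the real even Wannier functions $w_i(x)=w(x-i)$ decay exponentially, as do their derivatives~\cite{hill,kohn}. Writing $[f,g]=fg'-f'g$, we define
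\begin{gather}
A^2=\frac{W}{2\sqrt{|\varepsilon''(0)\,\varepsilon''(\pi)|}},\qquad
\kappa=4\sum_{n\geq1}\int[w_0,w_n]^2\,dx,\nonumber\\
Z=A^2\left(\int_0^1\psi_0(x)\,\psi_\pi(x)\cos\pi x\,dx\right)^2 .
\label{Z}
\end{gather}
Both $\kappa$ and $Z$ are positive, the latter because $\psi_0$ has no zeros and $\psi_\pi$ changes sign exactly where $\cos\pi x$ does.

Number the atoms in their order along the ring, and let $\sigma_j=\pm1$ be their spins. The magnetic peak is $S_{\rm mag}(\pi)=\sum_{r=0}^{N-1}G_r$, where
\begin{equation}
G_r=\frac1N\sum_j\left\langle\sigma_j\sigma_{j+r}\cos\pi(x_{j+r}-x_j)\right\rangle .
\end{equation}

We compare it with the Heisenberg ring $-\hat P$, where $\hat P=\sum_jP_j$ and $P_j$ is the singlet projector of spins $j$ and $j+1$. The largest eigenvalue of $\hat P$ is $P_{\max}=N\ln2+O(1)$~\cite{hulthen}. The peak of this ring is $S_H(N)=\sum_r(-1)^r\langle\sigma_0\sigma_r\rangle$. Its ground state converges as $N\to\infty$, and the limit $\Gamma_r$ of $(-1)^r\langle\sigma_0\sigma_r\rangle$ obeys~\cite{dlm,ryan}
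\begin{equation}
c\,r^{-\alpha_1}\leq\Gamma_r\leq C\,r^{-\alpha_2},\qquad\alpha_1,\alpha_2>0 .
\label{power}
\end{equation}

\emph{Theorem.} Fix any $V>0$.

(i) There is an exponent $\alpha>0$, independent of $V$, such that for $\gamma\geq C$, all $N\geq\gamma^2$, and $1\leq r\leq N/2$,
\begin{gather}
|G_r-Z\,\Gamma_r|\leq C\left(e^{-cr}+r\gamma^{-\alpha}\right),
\label{main}\\
E/N=e_{\rm fp}-\kappa\ln2/\gamma+O(\gamma^{-5/4}).
\label{eos}
\end{gather}

(ii) If instead $\gamma\to\infty$ at fixed $N$, then for every such $N$
\begin{equation}
|S_{\rm mag}(\pi)-Z\,S_H(N)|\leq C .
\label{peak}
\end{equation}

The $1/\gamma$ term in Eq.~(\ref{eos}) is the familiar perturbative one~\cite{deuretzbacher,volosniev}. What we need is the uniform bound on the remainder.

For the proof, cut the ring at a barrier top. In the sector $x_1<\dots<x_N$ the wave function is a vector $\Psi(x_1,\dots,x_N)$ in the space of $N$ spins. Extend it antisymmetrically in the coordinates alone. This unitary map turns the gas into $N$ spinless fermions and a chain whose $j$th spin belongs to the $j$th atom. On the face $x_j=x_{j+1}$, Fermi statistics imposes $P_j\Psi=\Psi$, and the extended function jumps from $\Psi$ to $-\Psi$.\\

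We start with an upper bound on the energy, using a trial state in the spirit of Ref.~\cite{ars}. Put hard walls on barrier tops to form boxes of $\ell$ wells and $\ell$ atoms, with $\ell$ of order $\gamma^{3/2}$. In one box let $\Omega>0$ be the spinless ground state, normalized on the ordered sector. Its orbitals are the $w_i$ antisymmetrized with their mirror images, so its energy is $E_\Omega=\ell e_{\rm fp}+O(1)$. With $r_j=x_{j+1}-x_j$, $\lambda=2/\gamma$, and $R=\gamma^{-1/2}$, take
\begin{equation}
\Psi=\Omega\Big(1+\sum_j\theta(r_j)P_j\Big)\chi,\quad
\theta(r)=\lambda\Big(\frac1r-\frac1R\Big)_+ .
\end{equation}
We average $\chi$ over the reduced state of $\ell$ sites of the infinite Heisenberg chain, in which $\langle P_j\rangle=\ln2$. The state is admissible because $\Omega/r_j$ is smooth and only the $P_j$ term survives on face $j$.

The correlation functions of $\Omega^2$ are determinants of a kernel with uniformly bounded derivatives. The density of small spacings is therefore $n(r)=n_0r^2+O(\ell r^4)$, with $4n_0=\kappa\ell+O(1)$. The joint density of two spacings is $O(\ell r^2r'^2)$ if they are adjacent and $O(\ell^2r^2r'^2)$ otherwise.

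Let $Q$ be the quadratic form of $\sum_ih_i-E_\Omega$ on the sector. Green's formula gives
\begin{equation}
Q(f\Omega,g\Omega)=\int\Omega^2\,\nabla f\cdot\nabla g+\oint fg\,\Omega\,\partial_n\Omega .
\end{equation}
The terms linear in $\theta$ sum to $-4\lambda n_0\ln2$, and the contact energy is $\gamma\lambda^2n_0\ln2=2\lambda n_0\ln2$. The terms $\theta(r_j)\theta(r_k)$ with $|j-k|\geq2$ are nonpositive, since only the surface integral remains, $\partial_n\Omega\leq0$, and $P_jP_k\geq0$. Those with $|j-k|=1$ sum to $O(\ell\lambda^2)$. Those with $j=k$ sum to $\ln 2$ times
\begin{equation*}
\lim_{\epsilon\to0}\Big[2\int_\epsilon^R\theta'^2n\,dr-\theta(\epsilon)^2n'(\epsilon)\Big]=O(\ell\lambda^2/R).
\end{equation*}
The same densities give $\|\Psi\|^2\leq1+O(\gamma^{-1/2})$. Thus
\begin{equation}
E/N\leq e_{\rm fp}-\kappa\ln2/\gamma+C\gamma^{-3/2}.
\label{upper}
\end{equation}

For the lower bound we keep the low-lying one-particle states intact and use the others to control the interaction, as is done for dilute gases in Ref.~\cite{lss}. Drop the matching condition at the cut, so that $h$ has Neumann boundary conditions, and temporarily add $1$ to $v$. The $w_i$, symmetrized with their mirror images, span the $N$ lowest states. Call their projector $\Pi$, and let $\hat X$ count the particles outside its range. Choose $\mu$ inside the first gap and set $B=h\Pi+\mu(1-\Pi)$. Since $\hat X$ also counts the holes,
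\begin{equation}
\sum_iB_i\geq Ne_{\rm fp}-C+c\hat X .
\label{pauli}
\end{equation}

Fix all particles but one at $y_1<\dots<y_{N-1}$, and write $\psi(x)=\Psi(x,y)$. Its one-sided limits are $\psi(y_k\pm0)=\pm s_k$, with $P_ks_k=s_k$. Put $s^2=\sum_k|s_k|^2$, and let $q(\psi)=\int(|\psi'|^2+v|\psi|^2)$, with derivatives taken between the $y_k$. With $\Psi$ normalized on the full space,
\begin{equation*}
E=N\int dy\,[\,q(\psi)+\gamma s^2\,].
\end{equation*}

Let $\phi_k$ solve $h\phi_k=0$ on the two intervals adjacent to $y_k$ and vanish elsewhere. We require $\phi_k(y_k\pm0)=\pm1$, and at the far ends a zero value, or the Neumann condition at an end of the box. The maximum principle gives $|\phi_k(x)|\leq2e^{-|x-y_k|}$. Hence $\eta=\sum_ks_k\phi_k$ has $\|\eta\|\leq Cs$. The function $\psi_c=\psi-\eta$ is continuous and vanishes at every $y_k$, so $q(\psi_c,\phi_k)=0$. With $f=(1-\Pi)\psi_c$,
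\begin{align}
q(\psi)-\langle\psi,B\psi\rangle&=q(f)-\mu\|f\|^2+q(\eta)\nonumber\\
&\quad+\langle\eta,B\eta\rangle-2\,{\rm Re}\langle B\psi,\eta\rangle\nonumber\\
&\geq c\,q(f)-2\,{\rm Re}\langle B\psi,\eta\rangle .
\label{split}
\end{align}
Here $B\psi=hu+\mu(1-\Pi)\psi$ with $u=\Pi\psi$, and $\|(1-\Pi)\psi\|\leq\|f\|+Cs$.

Call $y_k$ isolated if no other $y$ lies within $R=\gamma^{-1/2}$ of it, and crowded otherwise. The part $\eta_1$ of $\eta$ due to isolated points has $q(\eta_1)\leq Cs^2/R$. Integration by parts and $u-\psi_c=\Pi\eta-f$ give
\begin{equation*}
\langle hu,\eta_1\rangle=q(\Pi\eta-f,\eta_1)+2\sum_{\rm isolated}\langle u'(y_k),s_k\rangle .
\end{equation*}
All terms containing $f$ are absorbed by $c\,q(f)$ at a cost $Cs^2/R$. We add $\gamma s^2$ to Eq.~(\ref{split}) and minimize over each $s_k$. With $\gamma'=\gamma-C/R$,
\begin{multline}
q(\psi)+\gamma s^2\geq\langle\psi,B\psi\rangle-\frac4{\gamma'}\sum_k|P_ku'(y_k)|^2\\
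-\frac C{\gamma'}\sum_{\rm crowded}\int e^{-|x-y_k|}|hu(x)|^2dx .
\label{onebody}
\end{multline}

After applying $N\int dy$, the second term on the right becomes $-Y/\gamma'$, where
\begin{equation}
Y=4\int dx\,\big\|P_{j(x)}\,\hat a(x)\,\hat a[\partial_x\Pi(x,\cdot)]\,\Psi\big\|^2 .
\label{Y}
\end{equation}
The operator $\hat a$ annihilates a spinless fermion, and $j(x)-1$ counts the remaining particles to the left of $x$. Annihilators anticommute and $\|\hat a[g]\|=\|g\|$, so $Y\leq CN$.

For the same reason, the last term of Eq.~(\ref{onebody}) contributes at most $C/\gamma$ times the mean number of pairs closer than $R$. In an interval of length $2R$ with Neumann ends, $n\geq3$ atoms have kinetic energy at least $c(n-2)^3/R^2$, and two atoms have energy at least $c\min(\gamma/R,R^{-2})$. Thus $n(n-1)$ is at most $CR$ times the energy in the interval. Two shifted tilings by such intervals bound the mean number of pairs by $CRE\leq CRN$. Using Eq.~(\ref{pauli}), we find
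\begin{equation}
E\geq Ne_{\rm fp}+c\langle\hat X\rangle-Y/\gamma-CN\gamma^{-3/2}.
\label{lower}
\end{equation}
Comparison with Eq.~(\ref{upper}) gives $\langle\hat X\rangle\leq CN/\gamma$.\\

We next show that so few excitations force the spins to decouple from the positions. It is convenient to use orbitals of finite range $m$. Truncate $w$ to $[-m/4,m/4]$, obtaining $g$. The trigonometric polynomial $t(k)=\sum_n\langle g,g(\cdot-n)\rangle e^{ikn}$ satisfies $|t-1|\leq\delta=Ce^{-cm}$. The Fej\'er-Riesz lemma gives $1+\delta-t=|\sum_{0\leq n\leq m/2}b_ne^{ikn}|^2$. Choose a normalized function $e$ supported in the central well and orthogonal to all translates of $g$. Then
\begin{equation*}
\tilde w=\Big[g+\sum_nb_n\,e(\cdot-n)\Big]\Big/\sqrt{1+\delta}
\end{equation*}
has orthonormal translates $\tilde w_i$, is supported in $[-m,m]$, and obeys $\|\tilde w-w\|\leq Ce^{-cm}$.

Take a window $I$ of $\ell\geq4m$ wells, and enlarge it by $2m$ on each side to $I^+$. Let $\mathcal K$ be spanned by $L^2(I^+)$ and by the $\tilde w_i$ that overlap $I^+$. All other $\tilde w_i$ are orthogonal to $\mathcal K$. For $x\in I$, multiplication by the indicator of $(-\infty,x)$ leaves $\mathcal K$ invariant. Factorize the Fock space into those of $\mathcal K$ and $\mathcal K^\perp$. The number of particles to the left of $x$ is then an operator on the first factor, plus an $x$-independent operator on the second. The latter only shifts all labels in the window.

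In a Slater determinant of consecutive $\tilde w_i$ this shift is a fixed number. Label the ordered particles of such a state by the orbital indices. Then $|x_i-i|\leq m$. Away from the ends, their statistics is translation invariant and independent of the number of orbitals. Moreover, $x_0$ and $x_r$ are independent if $r>10m$, since they are determined by orthogonal spaces $\mathcal K$. We write $F_r^{(m)}=\langle\cos\pi(x_r-x_0)\rangle$ in this state.

For a general state, let $\hat X_{\mathcal K}$ count the empty $\tilde w_i$ in $\mathcal K$ plus the particles in their orthogonal complement within $\mathcal K$. Let $\Pi'$ project on that complement. We have $\Pi'\leq2\Pi\Pi'\Pi+2(1-\Pi)\Pi'(1-\Pi)$ and, away from the ends of the box, ${\rm Tr}\,\Pi\Pi'\leq C\ell e^{-cm}$. Tile the box with windows and omit the two at the ends. The spaces $\mathcal K$ overlap only between neighbors, so
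\begin{equation}
\sum_I\langle\hat X_{\mathcal K}\rangle\leq C\langle\hat X\rangle+CNe^{-cm}.
\label{count}
\end{equation}

Let $\Psi^\circ$ be the component of $\Psi$ with $\hat X_{\mathcal K}=0$. On the first factor it is exactly the determinant of the $\tilde w_i$. Consider an observable with $|\langle\phi,O\phi'\rangle|\leq C\|\hat N_{\mathcal K}^{1/2}\phi\|\,\|\hat N_{\mathcal K}^{1/2}\phi'\|$, where $\hat N_{\mathcal K}\leq C\ell+\hat X_{\mathcal K}$ is the particle number in $\mathcal K$. The Cauchy-Schwarz inequality gives
\begin{equation}
|\langle O\rangle_\Psi-\langle O\rangle_{\Psi^\circ}|\leq C\ell\big(\langle\hat X_{\mathcal K}\rangle^{1/2}+\langle\hat X_{\mathcal K}\rangle\big).
\label{replace}
\end{equation}

Apply this to the part $Y_I$ of Eq.~(\ref{Y}) with $x\in I$. We first replace $\partial_x\Pi(x,\cdot)$ by $\sum_{|i-x|\leq m}w_i'(x)\tilde w_i$, at a cost $Ce^{-cm}$ per particle. In $\Psi^\circ$, $Y_I$ is a sum of the shifted $P_j$ with bounded numerical coefficients. All but $O(m)$ of these coefficients are equal by translation invariance, and Wick's theorem gives their value as $\kappa+O(e^{-cm})$. Likewise $\sum_{x_j\in I}P_j$ is a sum of the same shifted $P_j$, with all but $O(m)$ coefficients equal to one. In $\Psi^\circ$ we therefore have
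\begin{equation*}
\Big\langle Y_I-\kappa\sum_{x_j\in I}P_j\Big\rangle=O(m+\ell e^{-cm}).
\end{equation*}
The same argument compares the terms of $NG_r$ having both atoms in $I$ with $F_r^{(m)}\sum_{x_j\in I}\sigma_j\sigma_{j+r}$, up to $O(m+r)$. At most $r$ pairs cross each window boundary.

Now sum over the windows, with $\ell\approx\gamma^{1/3}$ and $m\approx\gamma^{1/12}$. Equations~(\ref{count}) and (\ref{replace}) contribute $O(\gamma^{-1/3})$ per particle, the window edges contribute $O(m/\ell)$, and the two omitted windows contribute $O(\ell/N)$. For $r\leq\gamma^{1/12}$ we obtain
\begin{align}
Y/N&=\kappa\langle\hat P\rangle/N+O(\gamma^{-1/4}),\label{fact1}\\
G_r&=\frac{F_r^{(m)}}N\sum_j\langle\sigma_j\sigma_{j+r}\rangle+O(\gamma^{-1/4}).\label{fact2}
\end{align}
Equations~(\ref{upper}), (\ref{lower}), and (\ref{fact1}), together with $\hat P\leq P_{\max}$, prove Eq.~(\ref{eos}). They also show that
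\begin{equation}
P_{\max}-\langle\hat P\rangle\leq CN\gamma^{-1/4}.
\label{spinenergy}
\end{equation}

The Heisenberg chain has no gap, so an additional argument is needed to turn Eq.~(\ref{spinenergy}) into a statement on correlations. We use positivity. Let $\mathcal C$ be the cone of nonnegative combinations of noncrossing singlet coverings of the ring, with each singlet oriented from its odd to its even site. Every $P_j$ preserves $\mathcal C$. So does the relabeling that occurs when an atom crosses the cut, because its sign is $(-1)^{N-1}(-1)^{N/2}=1$.

The singlet condition on the faces is a limit of nonnegative potentials $\sum_jU(r_j)(1-P_j)$. By Trotter's formula, $e^{-t\hat H}$ therefore preserves the $\mathcal C$-valued functions on the ordered sector. These functions are nonnegative in the $\sigma$ basis with Marshall signs. The ground state is positive in that basis by the Perron-Frobenius theorem, so it overlaps with them. Letting $t\to\infty$ shows that $\Psi(x_1,\dots,x_N)\in\mathcal C$ for almost all ordered positions.

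Fix the positions, and let $\varphi\in\mathcal C$ be the normalized spin vector. Put $\epsilon=(P_{\max}-\langle\hat P\rangle_\varphi)/N$ and $\varphi_t=e^{t(\hat P-P_{\max})}\varphi$. The matrix $\hat P$ is symmetric with nonnegative entries. The arithmetic-geometric mean inequality then gives, as in Ref.~\cite{dv},
\begin{equation*}
\frac d{dt}\sum_\sigma\varphi^2\ln\varphi_t=\sum_\sigma\varphi^2\,\frac{\hat P\varphi_t}{\varphi_t}-P_{\max}\geq-N\epsilon .
\end{equation*}
Since $\|\varphi_t\|\leq1$, the relative entropy of $\varphi^2$ with respect to $\nu=\varphi_T^2/\|\varphi_T\|^2$ is at most $2TN\epsilon$.

Because $\varphi\in\mathcal C$, the measure $\nu$ has the loop representation of Aizenman and Nachtergaele~\cite{an}. It is the time-zero distribution of the self-dual random-cluster model with cluster weight $4$ on a cylinder of height $2T$. Each loop independently carries one of two staggered spin patterns. For this model Ref.~\cite{dlm} proves that crossing probabilities of rectangles of fixed shape are bounded away from $0$ and $1$. The bounds are uniform in the scale and in boundary conditions imposed at a comparable distance.

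The standard coupling through circuits in dyadic annuli then yields an exponent $\zeta\in(0,1]$ with the following property. Impose any boundary condition on a square of side $2T$, and take two sites within $r$ of its center. Except with probability $C(r/T)^\zeta$, their loops stay inside the square and can be coupled to coincide with those of the infinite system.

Place $n\approx N/2T$ disjoint squares along the ring, with a variable $z=(-1)^r\sigma_j\sigma_{j+r}$ at the center of each. Replace $z$ by $+1$ for an upper bound, or by $-1$ for a lower bound, whenever one of its loops leaves the square. The conditional mean of each new variable, given the others, is within $C(r/T)^\zeta$ of $\Gamma_r$. Hoeffding's lemma, applied square by square, gives for real $\beta$
\begin{equation*}
\ln\big\langle e^{\beta\sum(z-\Gamma_r)}\big\rangle_\nu\leq n\big[C|\beta|(r/T)^\zeta+\beta^2/2\big].
\end{equation*}
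By the variational inequality for the relative entropy, the mean of $z$ over the squares in the state $\varphi$ differs from $\Gamma_r$ by at most $C(r/T)^\zeta+CT\sqrt\epsilon$. Average over the location of the squares and over the atomic positions. Equation~(\ref{spinenergy}) and the choice $T=\gamma^{1/16}$ give
\begin{equation}
\frac{(-1)^r}N\sum_j\langle\sigma_j\sigma_{j+r}\rangle=\Gamma_r+O(r\gamma^{-\alpha}),\quad\alpha=\frac{\zeta}{16}.
\label{spin}
\end{equation}

It remains to compute the charge factor. In the determinant of the $\tilde w_i$, let $p$ be the probability density of $x_0$, and define the parity
\begin{equation*}
\mathcal O_m(x)=\sum_j(-1)^j\,{\rm Prob}(x_{j-1}<x<x_j).
\end{equation*}
Then $\mathcal O_m'(x)=-2\sum_j(-1)^jp(x-j)$. For $r>10m$, independence and an integration by parts give
\begin{equation}
(-1)^rF_r^{(m)}=\Big|\int p\,e^{i\pi x}dx\Big|^2=\Big|\frac\pi2\int_0^1\mathcal O_m\,e^{i\pi x}dx\Big|^2 .
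\label{Fparity}
\end{equation}

Up to a fixed sign, $\mathcal O_m(x)=\det\langle\tilde w_i,{\rm sgn}(\cdot-x)\tilde w_k\rangle$. Consider an auxiliary ring $[x,x+L]$ with $L=2M+1\approx10m$. The same determinant is the overlap of the two Slater determinants built from the periodized and the antiperiodized $\tilde w_i$. Up to $O(e^{-cm})$, it therefore equals the overlap $\mathcal D(x)$ of the exact filled bands with periodic and antiperiodic boundary conditions. We now evaluate $\mathcal D(x)$. Cauchy determinants of such overlaps are also known from the Ising model~\cite{iorgov}.

The periodic orbitals are $\psi_0$ and a degenerate pair at each $k_a=2\pi a/L$. The antiperiodic ones are $\psi_\pi$ and a degenerate pair at each $q_a=(2a-1)\pi/L$, with $a=1,\dots,M$. For a periodic eigenfunction $f$ and an antiperiodic eigenfunction $g$, Green's formula reads
\begin{equation}
\int_x^{x+L}fg\,dy=\frac{2\,[f,g](x)}{\varepsilon_g-\varepsilon_f}.
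\label{green}
\end{equation}

Each degenerate pair spans all solutions of the Schr\"odinger equation at its energy. We may thus choose in every pair one solution with the value and slope of $\psi_0$ at $x$, and one with those of $\psi_\pi/[\psi_0,\psi_\pi](x)$. Zeros of this Wronskian are covered by continuity. Solutions of the same type have zero overlap by Eq.~(\ref{green}), so the overlap matrix splits into two Cauchy matrices. The chosen pairs have unit Wronskian, whereas an orthonormal pair has Wronskian $\varepsilon'(k)/L$. Hence, with a sign independent of $x$,
\begin{gather}
\mathcal D(x)=\pm[\psi_0,\psi_\pi](x)\,\mathcal N[\varepsilon],\nonumber\\
\mathcal N[\varepsilon]=\Big(\frac2L\Big)^L|D_MD_{M+1}|\prod_{a=1}^M\varepsilon'(k_a)\varepsilon'(q_a).
\label{cauchy}
\end{gather}
Here $D_M=\det_{a,b}[\varepsilon(q_b)-\varepsilon(k_a)]^{-1}$, and $D_{M+1}$ is the same determinant with $k=0$ and $q=\pi$ added.

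The same steps apply to a tight-binding ring of $L$ sites with $\varepsilon=-\cos k$ and $[f,g]=(f_0g_1-f_1g_0)/2$. There both sets of orbitals are complete and $|[\psi_0,\psi_\pi]|=1$, which shows that $\mathcal N[-\cos]=1$. To compare the two dispersions, define
\begin{gather*}
\Lambda(k,k')=\ln\Big|\frac{\varepsilon(k)-\varepsilon(k')}{\cos k-\cos k'}\Big|,\\
\omega=\tfrac12(\delta_0-\delta_\pi)+\sum_a(\delta_{k_a}-\delta_{q_a}).
\end{gather*}
Cauchy's formula writes each determinant as the product of the energy differences within each family, divided by the product of those between the families. The velocities in Eq.~(\ref{cauchy}) supply the diagonal terms. Collecting all factors,
\begin{multline}
\ln\mathcal N[\varepsilon]=\iint\Lambda\,d\omega\,d\omega\\
-\tfrac14\Lambda(0,0)-\tfrac14\Lambda(\pi,\pi)-\tfrac12\Lambda(0,\pi).
\end{multline}

The function $\Lambda$ is analytic, even, and periodic in each variable, while $\omega$ annihilates $\cos nk$ for $|n|<L$. The double integral is therefore $O(e^{-cL})$. The three remaining values of $e^\Lambda$ are $\varepsilon''(0)$, $|\varepsilon''(\pi)|$, and $W/2$. It follows that $\mathcal O_m=\pm\mathcal O+O(e^{-cm})$, where
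\begin{equation}
\mathcal O(x)=\frac{2A}W\,[\psi_0,\psi_\pi](x),\qquad-\tfrac12\mathcal O'=A\,\psi_0\psi_\pi .
\label{parity}
\end{equation}
Inserting this in Eq.~(\ref{Fparity}) gives $(-1)^rF_r^{(m)}=Z+O(e^{-cm})$ for $r>10m$.

Let $F_r$ be the mean of $\cos\pi(x_{j+r}-x_j)$ in the exact filled band on the ring of $N$ wells. It is the expectation of a sum over the atoms of a single well. In this state $\langle\hat X_{\mathcal K}\rangle\leq C\ell e^{-cm}$. Equation~(\ref{replace}), with one window of length $r+O(m)$, therefore gives $|F_r-F_r^{(m)}|\leq C(r+m)^2e^{-cm}$ whenever $\mathcal K$ fits in the ring. Choosing $m\approx r/20$ yields, uniformly in $N$,
\begin{equation}
(-1)^rF_r=Z+O(e^{-cr}),\qquad r\leq N/2 .
\label{charge}
\end{equation}
Choosing instead $m\approx\gamma^{1/12}$ lets us replace $F_r^{(m)}$ by $F_r$ in Eq.~(\ref{fact2}).

Equations~(\ref{fact2}), (\ref{spin}), and (\ref{charge}) now prove Eq.~(\ref{main}) for $r\leq\gamma^{1/12}$. For larger $r$ that bound is trivial. In case (ii) the state is the filled band times the ground state of the Heisenberg ring~\cite{ogata,deuretzbacher,volosniev}, so $G_r=F_r\langle\sigma_0\sigma_r\rangle$ exactly. Summing Eq.~(\ref{charge}) over $r$ gives Eq.~(\ref{peak}) and completes the proof.\\

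Equation~(\ref{parity}) has a direct meaning. A N\'eel pattern on the ordered atoms produces the magnetization profile $A\psi_0(x)\psi_\pi(x)$, and $Z$ is the squared Fourier component of this profile at $k=\pi$. The same single-window argument shows that the mean parity of the number of atoms between distant points $x$ and $y$ tends to $\mathcal O(x)\mathcal O(y)$. This also applies to TG bosons at unit filling, whose positions have the same distribution.

In a deep OL the band becomes sinusoidal, so that $A\to1$ and $\psi_0\psi_\pi\to\sum_j(-1)^jw_j^2$. Then $Z$ reduces to the Wannier form factor $|\int w^2e^{i\pi x}dx|^2$, which Ref.~\cite{pilati} uses to convert Hubbard-model data.

In a shallow OL, put $q=V/4E_r$. Perturbation theory for the Mathieu equation gives $W=\pi^2(1-q)$, $\varepsilon''(0)=2$, and $|\varepsilon''(\pi)|=(4/q)(1-q/2)$, and the integral in Eq.~(\ref{Z}) equals $(1+q/4)/\sqrt2$. All four have relative error $O(q^2)$. Hence
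\begin{equation}
Z=\frac{\pi^2}{16\sqrt2}\sqrt{\frac V{E_r}}\left[1-\frac V{16E_r}+O\Big(\frac{V^2}{E_r^2}\Big)\right].
\end{equation}
The Wannier form factor tends instead to $1/4$, so it misses the disappearance of the peak. At the depth $V=E_r$ studied in Ref.~\cite{pilati}, the two displayed terms give $Z\approx0.41$. The square-root onset explains why so weak an OL supports strong antiferromagnetic correlations.

The long-distance decay follows from Eqs.~(\ref{power}) and (\ref{main}). Fix $\alpha'<\alpha/(1+\alpha_1)$. For large $\gamma$, $G_r$ lies between $Z\Gamma_r/2$ and $2Z\Gamma_r$ throughout $C\leq r\leq\gamma^{\alpha'}$, however large the system is. When $N\to\infty$ and then $\gamma\to\infty$, $G_r$ is bounded above and below by power laws at all large distances.

A sharper form follows from the field-theoretic result $\Gamma_r\simeq4(2\pi)^{-3/2}\sqrt{\ln r}/r$~\cite{affleck} and its finite-size version~\cite{hallberg}. These are not rigorous theorems, and they were not used in the proof. With them, Eq.~(\ref{peak}) becomes
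\begin{equation}
S_{\rm mag}(\pi)\simeq\frac{16\,Z(V)}{3(2\pi)^{3/2}}\,(\ln N)^{3/2}.
\end{equation}
In shallow OLs the prefactor is $\sqrt{\pi V/E_r}/12$. In the TG limit, this parameter-free law replaces the two-parameter logarithmic fit of Ref.~\cite{pilati} at large $N$.\\

In conclusion, the antiferromagnetic amplitude of the half-filled gas in the TG limit is given at every OL depth by the band-edge formula~(\ref{Z}). The limit is approached uniformly in the system size. The quasi long-range order suggested by the simulations of Ref.~\cite{pilati} is thereby proved in this limit for arbitrarily shallow OLs.

At fixed finite $\gamma$ our bounds cover distances up to a power of $\gamma$, with an exponent that we have not optimized. They do not determine the decay as $r\to\infty$, which would require excluding a very weak spontaneous dimerization. They also leave open the regime of weak and moderate repulsion. Both $G_r$ and the parity~(\ref{parity}) are functions of single-shot atomic positions and spins, so the predicted dependence on the OL depth can be tested by microscopy.

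\end{document}
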